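# MacQueen's $k$-means algorithm and its strong law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-means algorithm, as MacQueen defined it in 1967, assigns each new observation to the nearest centre and moves that centre to the mean of its cluster. MacQueen proved that the centres become stationary in the Cesàro sense and left the strong law open. We prove it for the unmodified algorithm. For every distribution with finite second moment, almost surely all limit points are stationary and, if hyperplanes have measure zero, the gradient of the cost tends to zero. For densities with compact convex support and for Gaussian mixtures, every cluster keeps a positive fraction of the sample. The centres themselves converge for finite data sets and for analytic densities on convex polytopes, whereas they can fail to converge for a positive $C^\infty$ density on a ball. The proof regards the cluster sizes as an urn and controls its empirical means without any convergence of its predictive means.

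**Contents.** 1 Introduction · 2 The $k$-means process as an urn · 3 Related literature · 4 Main theorem: strong law for the $k$-means · 5 Statistical applications · 6 Asymptotic results for the empirical means · 7 Proof of Theorem 4.1 · Supplementary material (S1–S3)

## 1 Introduction

The $k$-means algorithm of MacQueen [9] reads independent observations $Z_1,Z_2,\dots$ with common law $\mu$ on $\mathbb R^d$. The first $k$ observations are taken as centres. Each later one joins the cluster of the nearest centre, which is then moved to the mean of its enlarged cluster. Let $x_{n,i}$ and $N_{n,i}$ be the centre and the size of cluster $i$ after $n$ observations, and let $\xi_{n+1,i}$ be the indicator that $Z_{n+1}$ joins it. Then $x_{k,i}=Z_i$, $N_{k,i}=1$ and, for $n\ge k$,
$$
N_{n+1,i}=N_{n,i}+\xi_{n+1,i},\qquad x_{n+1,i}=x_{n,i}+\xi_{n+1,i}\,\frac{Z_{n+1}-x_{n,i}}{N_{n,i}+1}.\tag{1.1}
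$$
The algorithm is meant to reduce the cost $W(x)=\int\min_i|z-x_i|^2\,d\mu(z)$, whose gradient we denote by $2g$.

For a density with compact convex support, MacQueen showed that $W(x_n)$ converges and that $n^{-1}\sum_{t\le n}|g(x_t)|\to0$ almost surely. He offered the second statement as a substitute for a strong law. To our knowledge it has remained open whether the average can be removed, and whether the centres converge. The obstacle is that each centre has its own random step $1/(N_{n,i}+1)$, and these steps need not be of the same order.

We answer both questions.

- For every $\mu$ with finite second moment, almost surely every limit point of $(x_n)$ is stationary. If $\mu$ does not charge hyperplanes, then $g(x_n)\to0$.
- Under MacQueen's assumptions, and for all Gaussian mixtures, $\liminf_n N_{n,i}/n$ is bounded below by a positive constant.
- The centres converge when $\mu$ has finite support, or an analytic density on a convex polytope.
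- MacQueen's assumptions alone do not imply convergence of the centres, even for a $C^\infty$ density.

The urn viewpoint follows, and the method resembles, the analysis of the Generalized Rescaled Pólya urn by Aletti and Crimaldi [2]. They study a recursion whose drift and noise have different rates and whose predictive means are not known to converge. A quadratic estimate and summation by parts nevertheless give them the behaviour of the empirical means.

In (1.1) the cluster sizes form an urn, and its empirical means determine the steps. If a centre has an abnormally large step at time $n$, then its cell was nearly empty at most earlier times, hence also at some time $n-o(n)$. The centres with normal steps have hardly moved since then, so they achieve the limit cost by themselves. The fast centres are therefore redundant, and their trajectories need not be followed.

Section 2 fixes the notation and Section 3 reviews earlier work. The main theorem is stated in Section 4 and its consequences in Section 5. Section 6 contains the results on empirical means, from which the main theorem is deduced in Section 7. The other proofs and the cited tools are in the Supplementary material.

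## 2 The $k$-means process as an urn

Throughout, $k\ge2$ and $m_2=\int|z|^2d\mu<\infty$. A *configuration* is a finite family $x=(x_i)$ of points of the one-point compactification $\mathbb R^d\cup\{\infty\}$, at least one of which is finite. We write $x_S$ for the subfamily indexed by $S$, and set
$$
D_x(z)=\min_i|z-x_i|,\qquad W(x)=\int D_x^2\,d\mu .
$$
By dominated convergence, $W$ is continuous. The cell $C_i(x)$ is the set of points whose nearest centre is $x_i$, with ties given to the smallest index. For a finite centre we put
$$
p_i(x)=\mu(C_i(x)),\qquad g_i(x)=\int_{C_i(x)}(x_i-z)\,d\mu(z).
$$
For configurations with finite centres, bounding $W(y)$ by means of the cells of $x$ gives
$$
W(y)\le W(x)+2\sum_i g_i(x)\cdot(y_i-x_i)+\sum_ip_i(x)|y_i-x_i|^2.\tag{2.1}
$$

Some statements use the following assumption, which holds whenever $\mu$ has a density.

**(H)** Every affine hyperplane has $\mu$-measure zero.

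Under (H), $p$ and $g$ are continuous wherever the finite centres are distinct. There, (2.1) applied in both directions gives $\nabla W=2g$.

We call $x$ *stationary* if ties can be shared so that every centre is the mean of the mass it receives. Formally, there are measurable $q_i\ge0$, indexed by the finite centres, such that $\mu$-a.e. $\sum_iq_i=1$ and $q_i(z)=0$ when $|z-x_i|>D_x(z)$, and such that $\int q_i(z)(x_i-z)\,d\mu=0$ for all $i$. Under (H), and for distinct centres, this just says $g(x)=0$. We denote by $\mathcal R_j$ the set of configurations of $j$ distinct finite centres with $g=0$ and all $p_i>0$.

Let $\mathcal F_n=\sigma(Z_1,\dots,Z_n)$. The vector $(N_{n,i})_i$ is the composition of an urn with $n$ balls and predictive means
$$
\psi_{n,i}=E[\xi_{n+1,i}\mid\mathcal F_n]=p_i(x_n).
$$
With the martingale differences $\Delta M_{n+1,i}=\xi_{n+1,i}(Z_{n+1}-x_{n,i})+g_i(x_n)$, we have
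$$
x_{n+1,i}-x_{n,i}=\frac{-g_i(x_n)+\Delta M_{n+1,i}}{N_{n,i}+1},\qquad E\big[|\Delta M_{n+1}|^2\mid\mathcal F_n\big]\le W(x_n).\tag{2.2}
$$
Thus a centre is attracted to the mean of its cell at rate $\psi_{n,i}/(N_{n,i}+1)$, while its noise has coefficient $1/(N_{n,i}+1)$. This is the two-rate form of [2], now with random rates.

Finally, an updated centre remains in the closed convex Voronoi region that it occupied before the update. Hence, for $i\ne l$,
$$
|x_{n+1,i}-x_{n+1,l}|\ge\tfrac12|x_{n,i}-x_{n,l}|.\tag{2.3}
$$
In particular, under (H) the centres are almost surely distinct at all times.

## 3 Related literature

The use of $W(x_n)$ as an almost supermartingale is due to MacQueen [9], and Proposition 6.1 extends his argument to unbounded observations. Bottou and Bengio [4] interpreted (1.1) as a stochastic gradient method with Newton-type steps. Pollard's consistency theorem [12] concerns global minimisers of the empirical cost, which (1.1) does not compute.

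The later convergence theorems known to us use other steps or add hypotheses on them. Pagès [10] studies a common deterministic step. Tang and Monteleoni [17] obtain rates on finite data sets with steps $c/(n+n_0)$, assuming that stationary points have no ties. Cardot, Cénac and Monnez [5] treat $k$-medians with centre-dependent steps under additional conditions on these steps.

The closest work is by So, Mahajan and Dasgupta [15]. For densities with bounded support, they prove convergence to the stationary set for a class of centre-dependent steps. They single out (1.1), which they call online Lloyd's algorithm, as particularly hard to analyse, and prove convergence for a modified version. Theorem 4.1 covers (1.1) itself and needs neither a density nor bounded support.

For the deterministic batch iteration of Lloyd, non-degeneracy of the limits is studied in [7, 11], and Lemma 7.1 is in the spirit of that literature. Portales, Cazelles and Pauwels [13] obtain convergence of the batch iterates from o-minimal geometry. Our proof of Theorem 5.2 b) adapts the finite-length argument of Łojasiewicz, as used in [1, 13, 16]. The construction behind Theorem 5.5 realises, as a $k$-means cost, a variant of the classical spiralling gradient flow (see [1]).

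## 4 Main theorem: strong law for the $k$-means

**Theorem 4.1.** *Let $\mu$ have finite second moment. The following statements hold almost surely.*

*a) $W(x_n)$ converges to a finite limit $W_\infty$. Every limit point of $(x_n)$ in $(\mathbb R^d\cup\{\infty\})^k$ is a stationary configuration with cost $W_\infty$.*

*b) Under (H),*
$$
g(x_n)\longrightarrow0 .
$$
*Moreover, for every $\varepsilon>0$ there is a random $\eta>0$ such that, for all $n$ and $i$,*
$$
\psi_{n,i}\ge\varepsilon\quad\Longrightarrow\quad N_{n,i}\ge\eta n\ \text{ and }\ \min_{l\ne i}|x_{n,i}-x_{n,l}|\ge\eta.\tag{4.1}
$$

The moment assumption is exactly the condition for $W$ to be finite. The theorem does not assert that all the steps are comparable, and the next example shows that they need not be.

**Example 4.2** *(A cluster that stops growing).* Take $d=1$, $k=3$ and a density proportional to $|z|^{-3}$ on $1\le|z|\le4$. Its two halves have means $\pm1.6$. If the first observations are close to $-4,-1,4,1$, the centres are close to $-4,0,4$. Long runs of observations near $\pm2.1$, and then near $\pm1.6$, bring the outer centres close to $\pm1.6$ with large cluster sizes. While they remain within $0.2$ of these values, the middle cell has no mass and they are running means of independent samples from the two halves. With positive probability this lasts forever.

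## 5 Statistical applications

### 5.1 Cluster frequencies

The behaviour in Example 4.2 is excluded by either of the following conditions.

**(A)** $\mu$ satisfies (H) and its support is compact and convex.

**(B)** $\mu$ has a density $f>0$ on $\mathbb R^d$ with $-\log f(z)/U(z)\to1$ as $|z|\to\infty$. Here $U$ is continuous, positive off the origin, and positively homogeneous of some degree $\alpha>0$.

Condition (A) contains MacQueen's setting. Every finite mixture of non-degenerate Gaussian laws with covariances $\Sigma_m$ satisfies (B), with $U(z)=\frac12\min_mz^\top\Sigma_m^{-1}z$.

**Theorem 5.1.** *Assume (A) or (B). Then $\mathcal R_k$ is compact and, almost surely, $\operatorname{dist}(x_n,\mathcal R_k)\to0$ and*
$$
\liminf_n\frac{N_{n,i}}n\ \ge\ \min_{x\in\mathcal R_k}\min_lp_l(x)>0\qquad\text{for all }i.
$$

In particular, the distance between each centre and the mean of its cell tends to zero.

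### 5.2 Convergence of the centres

The set $\mathcal R_k$ may contain continua, so convergence to a single point is a separate question. We use the following condition.

**(L)** Every $x^*\in\mathcal R_k$ has a neighbourhood on which $g$ is Lipschitz and $|W-W(x^*)|^\theta\le C|g|$, for some $\theta\in(0,1)$ and $C<\infty$.

**Theorem 5.2.** *The sequence $(x_n)$ converges almost surely to a stationary configuration $x_\infty$ in each of the following cases:*

*a) $\mu$ has finite support;*

*b) $\mu$ satisfies (A) or (B), together with (L).*

*In case b), we also have $x_\infty\in\mathcal R_k$ and $N_{n,i}/n\to p_i(x_\infty)$.*

**Example 5.3** *(Analytic densities on polytopes).* Let the support be a convex polytope $P$, and let the density $f$ be real analytic on a neighbourhood of $P$. Then (A) and (L) hold.

Indeed, near a configuration of distinct centres, a displacement of size $\delta$ changes the cells inside $P$ only within slabs of width $O(\delta)$. So $g$ is locally Lipschitz. The vertices of the closure of $P\cap C_i(x)$ solve linear systems taken from a finite list. Hence there is a finite semialgebraic partition of the configurations such that, on each piece, these vertices are rational in $x$ and a fixed list of simplices triangulates the cell up to a null set. A simplex with vertices $v_0,\dots,v_d\in P$ contributes to $W$ the amount
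$$
|\det(v_1-v_0,\dots,v_d-v_0)|\int\Big|\sum_l\lambda_lv_l-x_i\Big|^2f\Big(\sum_l\lambda_lv_l\Big)\,d\lambda,
$$
where $\lambda$ ranges over the standard simplex. The integral is polynomial in $x_i$ and analytic in $(v_l)$ near the compact set $P^{d+1}$. Therefore $W$ is subanalytic near every point of $\mathcal R_k$, and (L) follows from S3 (ii).

**Example 5.4** *(Analytic costs).* Condition (L) also holds when $W$ is analytic near $\mathcal R_k$. For Gaussian mixtures this is the case when $d=1$, since the cells are intervals bounded by midpoints. It is also the case when $k=2$, since
$$
W(x)=E|Z-x_1|^2-E\big(2Z\cdot(x_2-x_1)+|x_1|^2-|x_2|^2\big)^+,\qquad Z\sim\mu .
$$
The same formula covers $k=2$ for the uniform law on a disc, where $\mathcal R_2$ is invariant under rotations.

Smoothness cannot replace (L).

**Theorem 5.5.** *There is a strictly positive $C^\infty$ density on the closed unit ball of $\mathbb R^3$ such that, for $k=2$, the sequence $(x_n)$ fails to converge with positive probability.*

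We make no claim that the limits are local minima. We also do not know whether (L) holds for all Gaussian mixtures.

## 6 Asymptotic results for the empirical means

Neither result of this section requires (H) or a lower bound on the predictive means.

**Proposition 6.1.** *Almost surely $W(x_n)$ converges to a finite limit $W_\infty$, the series $\sum_n\sum_i|g_i(x_n)|^2/(N_{n,i}+1)$ converges, and*
$$
\frac1n\sum_{t=k}^{n-1}|g(x_t)|^2\to0,\qquad\frac{N_{n,i}}n-\frac1n\sum_{t=k}^{n-1}\psi_{t,i}\to0.\tag{6.1}
$$

*Proof.* Insert (1.1) into (2.1) and use $\int_{C_i(x)}|z-x_i|^2d\mu\le W(x)$. This gives
$$
E[W(x_{n+1})\mid\mathcal F_n]\le(1+\beta_n)W(x_n)-2\sum_i\frac{|g_i(x_n)|^2}{N_{n,i}+1},\qquad\beta_n=\sum_i\frac{\psi_{n,i}}{(N_{n,i}+1)^2}.
$$
Each cluster leaves each size at most once, so
$$
E\sum_n\beta_n=E\sum_i\sum_n\frac{\xi_{n+1,i}}{(N_{n,i}+1)^2}\le k\sum_{m\ge2}m^{-2}.
$$
The first two claims now follow from S3 (i). Since $N_{n,i}+1\le n$, the series $\sum_t|g(x_t)|^2/t$ converges. So does $\sum_t(\xi_{t+1,i}-\psi_{t,i})/t$, whose partial sums form a martingale bounded in $L^2$. Summation by parts, in the form of Kronecker's lemma, yields (6.1). ∎

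For the rest of this section and in Section 7, we fix an outcome for which Proposition 6.1 and the strong law for $(|Z_n|)$ hold. Under (H) we also require the centres to be distinct.

Integrating $\min_i|x_i|\le|z|+D_x(z)$ shows that $R=\sup_n\min_i|x_{n,i}|$ is finite. Consequently
$$
D_{x_n}(z)\le|z|+R,\qquad|x_{n+1,i}-x_{n,i}|\le\frac{|Z_{n+1}|+R}{N_{n,i}}.\tag{6.2}
$$

**Theorem 6.2.** *Let $n_j\to\infty$ be such that $x_{n_j}\to x$ and $N_{n_j,i}/n_j\to a_i$ for all $i$. Set $S=\{i:a_i>0\}$. Then $x_i$ is finite for $i\in S$, and there are times $m_j\le n_j$, with $m_j/n_j\to1$, such that:*

1. *$g(x_{m_j})\to0$, and $\psi_{m_j,i}\to0$ for $i\notin S$;*
2. *$\max_{m_j\le t\le n_j}|x_{t,i}-x_i|\to0$ for $i\in S$;*
3. *$W(x_S)=W_\infty$.*

*Proof.* The set $S$ is not empty, because $\sum_ia_i=1$. Its centres are finite, because $|x_{n,i}|\le\sum_{t\le n}|Z_t|/N_{n,i}$.

Put $u_t=|g(x_t)|^2+\sum_{i\notin S}\psi_{t,i}$. By (6.1), $\sum_{t<n_j}u_t=o(n_j)$. Choose $\eta_j\to0$ such that $\eta_jn_j$ is a positive integer and this sum is at most $\eta_j^2n_j$. Among the last $\eta_jn_j$ times before $n_j$ there is one, $m_j$, with $u_{m_j}\le\eta_j$. This proves 1.

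For $i\in S$, $j$ large and $t\ge m_j$, we have $N_{t,i}\ge a_in_j/2$. The strong law gives $\sum_{m_j<t\le n_j}(|Z_t|+R)=o(n_j)$, so 2 follows from (6.2).

Finally, deleting the centres outside $S$ affects only the points in their cells. Hence, for a constant $C$,
$$
0\le W\big((x_{m_j})_S\big)-W(x_{m_j})\le\sum_{i\notin S}\int_{C_i(x_{m_j})}(|z|+C)^2\,d\mu .
$$
The right side tends to zero by 1. Together with 2, this gives 3. ∎

## 7 Proof of Theorem 4.1

We begin with two deterministic lemmas, both under (H).

**Lemma 7.1.** *Let $x^j$ be configurations with distinct finite centres. Suppose that $x_i^j$ and $x_l^j$ tend to the same finite point $y$, where $l\neq i$, and that $g_i(x^j)\to0$. Then $p_i(x^j)\to0$.*

*Proof.* Let $b_j$ be the midpoint of the two centres and $e_j$ the unit vector along $x_i^j-x_l^j$. It suffices to consider subsequences along which $e_j\to e$. On $C_i(x^j)$ we have $(z-b_j)\cdot e_j\ge0$, so
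$$
\int_{C_i(x^j)}|(z-b_j)\cdot e_j|\,d\mu=-g_i(x^j)\cdot e_j+p_i(x^j)(x_i^j-b_j)\cdot e_j\to0 .
$$
It follows that $\int_{C_i(x^j)}|(z-y)\cdot e|\,d\mu\to0$. Thus $\limsup_jp_i(x^j)\le\mu\{|(z-y)\cdot e|\le\delta\}$ for every $\delta>0$. Let $\delta\to0$ and use (H). ∎

For a finite set $Y\subset\mathbb R^d$ and $y\in Y$, let $V_y$ be the set of points strictly closer to $y$ than to the rest of $Y$.

**Lemma 7.2.** *Suppose that $\mu(V_y)>0$ and $\int_{V_y}(z-y)\,d\mu=0$. Then there is $r>0$ such that $W(Y\cup\{v\})<W(Y)$ whenever $0<|v-y|\le r$.*

*Proof.* Otherwise there are points $v_j\to y$, with $v_j\ne y$, which do not lower the cost. We may assume that their directions from $y$ converge to a unit vector $e$. By the hypotheses and (H), the set $\{z\in V_y:(z-y)\cdot e>0\}$ has positive measure. Each of its points is, for large $j$, strictly closer to $v_j$ than to $y$. By Fatou's lemma, $v_j$ does lower the cost for large $j$, a contradiction. ∎

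**Proof of Theorem 4.1.** Every sequence of times tending to infinity has a subsequence $(n_j)$ as in Theorem 6.2. We use the notation of that theorem and pass freely to further subsequences.

*Part a).* By continuity, $W(x)=W_\infty=W(x_S)$. Since $D_x\le D_{x_S}$, this implies
$$
D_x=D_{x_S}\quad\mu\text{-a.e.}\tag{7.1}
$$
For $i\in S$, we may assume that the indicator of $C_i(x_{m_j})$ converges weakly in $L^2(\mu)$ to some $q_i\ge0$. By statements 1 and 2 of Theorem 6.2,
$$
\sum_{i\in S}q_i=1\ \text{ a.e.},\qquad\int q_i(z)(x_i-z)\,d\mu=0 .
$$
If $|z-x_i|>D_{x_S}(z)$, then $z\notin C_i(x_{m_j})$ for large $j$. So $q_i$ vanishes a.e. on the set of such $z$. Setting $q_i=0$ for $i\notin S$ and using (7.1), we see that $x$ is stationary.

*Part b).* Let $Y=\{x_i:i\in S\}$ and $Y^+=\{y\in Y:\mu(V_y)>0\}$. By (H), the sets $V_y$ with $y\in Y^+$ cover almost every point. Summing the identities of part a) over the indices $i\in S$ with $x_i=y$, we obtain
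$$
\int_{V_y}(z-y)\,d\mu=0.\tag{7.2}
$$
Fix $y\in Y^+$ and take $r$ from Lemma 7.2. We claim that exactly one of the $k$ centres of $x$ equals $y$.

Consider first the times $m_j$. We may assume $x_{m_j}\to x'$. Then $x'_S=x_S$ and $W(x')=W(x_S)$, so $D_{x'}=D_{x_S}$ a.e. By (H), almost every $z\in V_y$ is strictly closer to $y$ than to any centre of $x'$ located elsewhere. Therefore
$$
\liminf_j\sum_{i:\,x_i'=y}p_i(x_{m_j})\ge\mu(V_y)>0 .
$$
Since $g(x_{m_j})\to0$, Lemma 7.1 shows that this sum has only one term. Its index $i=i(y)$ belongs to $S$. No centre of $x'$ lowers the cost of $Y$, so Lemma 7.2 gives $|x_l'-y|>r$ for all $l\ne i$.

Now suppose that $x_l=y$ for some $l\ne i$. For large $j$, the distance $|x_{t,l}-x_{t,i}|$ exceeds $r$ at time $m_j$ and is below $r$ at time $n_j$. By (2.3) it lies in $[r/2,r]$ at some intermediate time $t_j$. Along a subsequence, $x_{t_j,l}\to v$ with $r/2\le|v-y|\le r$. Theorem 6.2 and Lemma 7.2 then give
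$$
W_\infty=\lim_jW(x_{t_j})\le W(Y\cup\{v\})<W(Y)=W_\infty .
$$
This contradiction proves the claim.

By the claim, (7.1) and (H), the indicator of $C_{i(y)}(x_{n_j})$ converges a.e. to that of $V_y$, for each $y\in Y^+$. The indicators of all the other cells converge a.e. to zero. By (6.2), (7.2) and dominated convergence, $g(x_{n_j})\to0$. As the original sequence of times was arbitrary, $g(x_n)\to0$.

If $\psi_{n_j,i}\ge\varepsilon$ for all $j$, then $i=i(y)$ for some $y\in Y^+$. Hence $a_i>0$ and $x_l\ne x_i$ for all $l\ne i$. So no sequence of times tending to infinity can violate (4.1) with $\eta\to0$. A finite set of times cannot do so either, since the centres are distinct. ∎

---

# Supplementary material

## S1 Proofs and intermediate results

### S1.1 Proof of Theorem 5.1

**Lemma S1.1.** *Assume (H). Let $x^j$ have distinct centres in the support of $\mu$. Suppose that $g(x^j)\to0$ and that $x^j$ converges to a configuration $x$. Then the finite centres of $x$ form an element of some $\mathcal R_m$, and $p_i(x^j)\to p_i(x)>0$ for each of them.*

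*Proof.* A finite limit location $y$ belongs to the support. A small ball around it has positive mass and is eventually covered by the cells of the centres tending to $y$. By Lemma 7.1 there is only one such centre. The rest follows from the continuity of $p$ and $g$. ∎

**Lemma S1.2.** *Assume (B). There is $C_0$ such that, for each $R_1$, the following holds with a suitable $R_2\ge2$. Let $x$ have finite centres and let $F$ be a non-empty proper set of indices, with $|x_i|\ge R_2$ on $F$ and $|x_i|\le R_1$ off $F$. Then $A=\bigcup_{i\in F}C_i(x)$ has a subset $A'$ of positive measure such that*
$$
z\cdot x_i\le\tfrac23|x_i|^2,\quad|z|\le C_0|x_i|\quad(z\in A',\ i\in F),\qquad\int_{A\setminus A'}(1+|z|^4)\,d\mu\le\tfrac1{10}\mu(A').
$$

*Proof.* The function $\gamma=U^{1/\alpha}$ is homogeneous of degree one and comparable to $|z|$. Put
$$
\tau_i=\min\{\gamma(z):z\cdot x_i\ge|x_i|^2/2\},\qquad\tau=\min_{i\in F}\tau_i,\qquad A'=A\cap\{\gamma\le4\tau/3\}.
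$$
Since $\tau_i$ is comparable to $|x_i|$, the first two inequalities follow by homogeneity.

Let $i$ and $z^*$ attain the minima defining $\tau$. On the unit ball around $1.1z^*$ we have $|z|=O(|x_i|)$ and
$$
|z-x_i|^2\le|z|^2-0.1|x_i|^2+2|x_i|,\qquad|z-x_l|^2\ge|z|^2-2R_1|z|\quad(l\notin F).
$$
So, for $R_2$ large, this ball lies in $A\cap\{\gamma\le1.2\tau\}$. For $R_2$ large, (B) now gives
$$
\mu(A')\ge e^{-(1.25\tau)^\alpha},\qquad\int_{\gamma>4\tau/3}(1+|z|^4)\,d\mu\le e^{-(1.3\tau)^\alpha},
$$
and the last inequality follows. ∎

**Proof of Theorem 5.1.** It is enough to prove that $\mathcal R_k$ is bounded and that $(x_n)$ is almost surely bounded. Indeed, all the centres involved lie in the support, which is convex. Lemma S1.1 then shows that $\mathcal R_k$ is compact and, by Theorem 4.1 b), that it contains all the limit points of $(x_n)$. The bound on the frequencies follows from (6.1). Under (A) boundedness is obvious, so assume (B).

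*The sets $\mathcal R_m$, $m\le k$, are bounded.* Their elements satisfy $\sum_ip_i|x_i|^2\le m_2$, so one centre has norm at most $\sqrt{m_2}$. An unbounded sequence in $\mathcal R_m$ would have a subsequence in which some centres tend to infinity and the others, at least one, stay bounded. Lemma S1.2 would eventually apply and give
$$
\sum_{i\in F}\frac{g_i(x)\cdot x_i}{|x_i|^2}\ge\frac13\mu(A')-\int_{A\setminus A'}|z|\,d\mu>0,
$$
contrary to $g=0$. Let $R_0$ bound the norms of all centres in these sets.

*Each centre is eventually bounded by $R_0+1$ or tends to infinity.* By Lemma S1.1 and Theorem 4.1 b), the limit points of $|x_{n,i}|$ lie in $[0,R_0]\cup\{\infty\}$. Suppose that $|x_{n,i}|\le R_0+1<|x_{n+1,i}|$ infinitely often. Along a subsequence of these times, $\psi_{n,i}$ is bounded below by Lemma S1.1. By (4.1), (6.2) and $|Z_n|/n\to0$, the corresponding steps tend to zero. Then $R_0+1$ is a limit point, which is impossible.

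*No centre tends to infinity.* Fix a non-empty proper set $F$, take $R_1=R_0+1$, and put
$$
\Lambda_n=\sum_{i\in F}N_{n,i}|x_{n,i}|^4 .
$$
Suppose that $x_n$ satisfies the hypotheses of Lemma S1.2 and that $N_{n,i}\ge N_0$ on $F$, for a large constant $N_0$. If $Z_{n+1}\in A'$ joins cluster $i$, then
$$
\Lambda_{n+1}-\Lambda_n=|x_{n,i}|^4+4|x_{n,i}|^2\,x_{n,i}\cdot(Z_{n+1}-x_{n,i})+O\Big(\frac{|x_{n,i}|^4}{N_0}\Big)\le-\frac{|x_{n,i}|^4}4\le-1 .
$$
If $Z_{n+1}\in A\setminus A'$, convexity gives $\Lambda_{n+1}-\Lambda_n\le|Z_{n+1}|^4$. If $Z_{n+1}\notin A$, nothing changes. So the conditional mean of the increment is negative.

Start $\Lambda$ at any fixed time and stop it when these hypotheses first fail. The result is a non-negative supermartingale, hence almost surely bounded. But if $F$ were the set of centres tending to infinity, the hypotheses would hold from some time on, and $\Lambda_n\to\infty$. Not all the centres can tend to infinity, since $R<\infty$. A countable union over $F$ and the starting time concludes the proof. ∎

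### S1.2 A preliminary descent estimate

Fix $\kappa\in(0,1)$ and let $G_n=\{\min_iN_{n,i}\ge\kappa n,\ W(x_n)\le1/\kappa\}$. Define
$$
e_{n+1,i}=\frac{\Delta M_{n+1,i}}{N_{n,i}+1}\mathbf 1_{G_n},\qquad y_n=x_n+\sum_{t\ge n}e_{t+1},\qquad\sigma_n=\big(|g(y_n)|^2+n^{-2/3}\big)^{1/2}.
$$
The series converges almost surely, since $E[|e_{t+1}|^2\mid\mathcal F_t]\le\kappa^{-3}t^{-2}$.

**Lemma S1.3.** *(i) Given $\mathcal F_{n_0}$, the probability that $|y_n-x_n|\le n^{-1/3}$ for all $n\ge n_0$ is at least $1-C_\kappa n_0^{-1/3}$.*

*(ii) Let $L>0$ and $w\in\mathbb R$. Set $K=3(1+L^2/\kappa)$ and $\Phi_n=W(y_n)-w+Kn^{-2/3}$. If $G_n$ holds and $|g(x_n)-g(y_n)|\le Ln^{-1/3}$, then*
$$
\Phi_n-\Phi_{n+1}\ge\frac{\sigma_n^2}n\ge\frac\kappa{1+L}\,\sigma_n|y_{n+1}-y_n|.\tag{S1.1}
$$

*Proof.* (i) Let $B_n=\sum_{t=n_0}^{n-1}t^{1/3}e_{t+1}$. Summation by parts gives
$$
y_n-x_n=\sum_{t\ge n}\big(t^{-1/3}-(t+1)^{-1/3}\big)(B_{t+1}-B_n).
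$$
Hence $|y_n-x_n|\le2n^{-1/3}\sup_t|B_t|$. Doob's inequality gives $E[\sup_t|B_t|^2\mid\mathcal F_{n_0}]=O(n_0^{-1/3})$, which proves (i).

(ii) Put $d_i=1/(N_{n,i}+1)$, so that $1/n\le d_i\le\min\{1,1/(\kappa n)\}$. By (2.2), $y_{n+1,i}-y_{n,i}=-d_ig_i(x_n)$. By (2.1),
$$
W(y_{n+1})-W(y_n)\le\sum_id_i\Big(|g_i(x_n)-g_i(y_n)|^2-|g_i(y_n)|^2\Big)\le\frac{L^2}\kappa n^{-5/3}-\frac{|g(y_n)|^2}n .
$$
Since $n^{-2/3}-(n+1)^{-2/3}\ge n^{-5/3}/3$, the first inequality follows. The second holds because $|y_{n+1}-y_n|\le(1+L)\sigma_n/(\kappa n)$. ∎

### S1.3 Proof of Theorem 5.2

*Case a).* Let $\rho(v)$ be the distance from $v$ to the finite set of conditional means of $\mu$ on non-empty subsets of its support. If $c$ is the smallest mass of an atom, then $|g_i(x_n)|^2\ge c\,\psi_{n,i}\,\rho(x_{n,i})^2$. Proposition 6.1 and S3 (i) therefore give
$$
\sum_n\xi_{n+1,i}\,\frac{\rho(x_{n,i})^2}{N_{n,i}+1}<\infty .
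$$
A centre updated finitely often is eventually constant. For any other centre, let $v_m$ be its position when its cluster has size $m$. Then $\sum_m\rho(v_m)^2/m<\infty$ and $|v_{m+1}-v_m|\le C/m$.

If $\rho(v_m)\ge2\varepsilon$, then $\rho(v_{m'})\ge\varepsilon$ for $m\le m'\le(1+\varepsilon/C)m$. These terms contribute a fixed positive amount to the series, so $\rho(v_m)\to0$. A sequence with vanishing increments that approaches a finite set converges. The limit configuration is stationary by Theorem 4.1 a).

*Case b).* By Theorem 5.1, the limit points of $(x_n)$ form a compact subset of $\mathcal R_k$, on which $W=W_\infty$. Cover it by finitely many neighbourhoods from (L). Near this set we obtain a uniform local Lipschitz constant $L$ for $g$, and an inequality $|W-W_\infty|^\theta\le C|g|$ with $\theta\in[1/2,1)$.

For some rational $\kappa$, the events $G_n$ hold eventually. By Lemma S1.3, (S1.1) then holds eventually, with $w=W_\infty$. So $\Phi_n$ eventually decreases strictly to zero, and
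$$
0<\Phi_n^\theta\le|W(y_n)-W_\infty|^\theta+K^\theta n^{-2\theta/3}\le C'\sigma_n .
$$
By concavity, for some $c'>0$,
$$
\Phi_n^{1-\theta}-\Phi_{n+1}^{1-\theta}\ge(1-\theta)\Phi_n^{-\theta}(\Phi_n-\Phi_{n+1})\ge c'|y_{n+1}-y_n| .
$$
Thus $(y_n)$ has finite length, and $(x_n)$ converges to a point of $\mathcal R_k$. The frequencies converge by (6.1). ∎

## S2 Case of a smooth density: proof of Theorem 5.5

*The density.* For $u$ on the unit sphere, let $s=u_3$ and let $\vartheta$ be the longitude. Put
$$
\varphi(u)=e^{-1/\sqrt s}\big(2+\sin(\vartheta+1/s)\big)\qquad\text{for }0<s\le\tfrac12 .
$$
Extend $\varphi$ smoothly and positively to $s>1/2$, by zero to the equator, and by $\varphi(-u)=\varphi(u)$ to the lower hemisphere. Then $\varphi$ is $C^\infty$ and $\varphi^{1/4}$ is Lipschitz. There is no critical point with $0<|s|\le1/2$, because for $s>0$ in this range $\partial_\vartheta\varphi=0$ implies $\partial_s\varphi>0$.

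By S3 (iii), $\varphi(u)=\int_{S^2}|u\cdot v|\,a(v)\,dv$ for some smooth even function $a$. Choose a smooth $\chi$ with compact support in $(0,1)$ such that $\int t^2\chi\,dt=0$ and $\int t^3\chi\,dt=1$. On the unit ball, set
$$
f(z)=\frac3{4\pi}-\varepsilon\,\chi(|z|)\,a(z/|z|).
$$
For small $\varepsilon>0$ this is a positive, smooth, even probability density, and
$$
h(u):=\int|z\cdot u|\,d\mu=\tfrac38-\varepsilon\varphi(u).
$$
The one-dimensional marginals of the uniform law have density at most $3/4$. We fix $\varepsilon$ so small that those of $\mu$ have density at most $4/5$ and that $h\ge1/3$.

*The cost.* Write $x=(b+ru,\,b-ru)$ with $|u|=1$, and consider the compact region
$$
\mathcal U=\{1/4\le r\le1/2,\ |b|\le1/10\}.
$$
On $\mathcal U$ both cells have mass at least $2/5$, and $g$ is Lipschitz with some constant $L$, as in Example 5.3. Set
$$
w=m_2-\tfrac9{64},\qquad Q=\tfrac9{64}-h(u)^2,\qquad T=(r-h(u))^2+|b|^2,\qquad\Gamma_u(t)=\int|z\cdot u-t|\,d\mu-h(u).
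$$
Expanding the squares gives
$$
W-w=Q+T-2r\,\Gamma_u(b\cdot u).
$$
We have $\Gamma_u(0)=\Gamma_u'(0)=0$ and $0\le\Gamma_u''\le8/5$. On $\mathcal U$, therefore, $|\nabla_bW|\ge\frac25|b|$ and $|r-h(u)|\le\frac12|\partial_rW|+|b|^2$. Hence
$$
T/5\le W-w-Q\le T\le C|g|^2\qquad\text{on }\mathcal U.\tag{S2.1}
$$
The function $Q=\varepsilon\varphi(\frac34-\varepsilon\varphi)$ has the same critical points on the sphere as $\varphi$, and $Q^{1/4}$ is Lipschitz on $\mathcal U$.

*An invariant region.* We use Lemma S1.3 with $\kappa=1/4$ and write $Q_n=Q(y_n)$. Take $\delta>0$ small, in particular below the minimum of $Q$ on $|s|\ge1/2$. We show that, with positive probability, the following holds for all $n$ from some $n_0$ on:
$$
y_n\in\mathcal U,\qquad\Phi_n\le\delta,\qquad Q_n\ge\tfrac45\Phi_n.\tag{S2.2}
$$

Choose $u^*$ with $0<Q(u^*)<\delta/2$, and let $x^*=(h(u^*)u^*,-h(u^*)u^*)$. Then $W(x^*)-w=Q(u^*)$. Take $n_0$ large and even. With positive probability, the first $n_0$ observations fall alternately in two very small balls around the centres of $x^*$. Given this, Lemma S1.3 (i) and Azuma's inequality show that, with probability at least $1/2$,
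$$
|y_n-x_n|\le n^{-1/3},\qquad\Big|\sum_{t=n_0}^{n-1}(\xi_{t+1,i}-\psi_{t,i})\Big|\le\frac n{10}\qquad(n\ge n_0,\ i=1,2).
$$
On the resulting event, (S2.2) holds at time $n_0$.

Suppose that it holds up to time $n$. By (S2.1), $T(y_t)\le5\delta$ for $n_0\le t\le n$, so these points stay at a fixed positive distance from the complement of $\mathcal U$. Hence $x_t\in\mathcal U$ and $N_{n,i}\ge\frac25n-\frac1{10}n\ge n/4$. Since also $W(x_n)\le4$, the event $G_n$ holds. It follows that $|y_{n+1}-y_n|\le C/n$, that $y_{n+1}\in\mathcal U$, and that (S1.1) applies. In particular $\Phi_{n+1}\le\Phi_n\le\delta$.

By (S2.1), $\Phi_n\ge Q_n+n^{-2/3}$, and so $Q_n\ge\frac45n^{-2/3}$. Since $Q^{1/4}$ is Lipschitz, we get
$$
|Q_{n+1}-Q_n|\le C\,Q_n^{3/4}|y_{n+1}-y_n|,\tag{S2.3}
$$
with $C$ independent of $\delta$ and $n_0$. There are two cases.

1. If $Q_n\ge\frac9{10}\Phi_n$, the right side of (S2.3) is at most $Q_n/10$ for $n_0$ large. Then $Q_{n+1}\ge0.81\,\Phi_n\ge\frac45\Phi_{n+1}$.
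2. Otherwise (S2.1) gives $\Phi_n/10\le T(y_n)+Kn^{-2/3}\le C\sigma_n^2$. By (S1.1), $\Phi_n-\Phi_{n+1}\ge c\,\Phi_n^{1/2}|y_{n+1}-y_n|$, with $c>0$ independent of $\delta$. As $Q_n\le\Phi_n\le\delta$, the right side of (S2.3) is at most $\frac45(\Phi_n-\Phi_{n+1})$ for $\delta$ small. Again $Q_{n+1}\ge\frac45\Phi_{n+1}$.

This proves (S2.2) for all $n\ge n_0$. Consequently
$$
Q_{n'}\le\Phi_{n'}\le\Phi_n\le\tfrac54Q_n\qquad(n'\ge n\ge n_0).\tag{S2.4}
$$

*Non-convergence.* Suppose that $(x_n)$, and hence $(y_n)$, converges on this event. By Theorem 4.1 the limit satisfies $g=0$. By (S2.1) it has $T=0$. Since $W-w=Q$ on $\{T=0\}$, its direction $u$ is a critical point of $Q$. Since $Q(u)\le\delta$, this direction lies on the equator.

Let $s_n$ and $\vartheta_n$ be the coordinates of the direction of $y_n$. The lower bound on $Q_n$ and the Lipschitz property of $Q^{1/4}$ give $|s_n|\ge c\,n^{-1/6}$. The steps are $O(1/n)$, so $s_n$ eventually has constant sign, which by symmetry we take to be positive. Then $\vartheta_n$ converges, while $\vartheta_n+1/s_n\to\infty$ with increments tending to zero.

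For a large integer $l$, let $n<n'$ be the first times at which $\vartheta_n+1/s_n$ exceeds $2\pi l-\pi/2$ and $2\pi l+\pi/2$, respectively. As $l\to\infty$, we have $1/s_{n'}-1/s_n\to\pi$, and so $s_{n'}^{-1/2}-s_n^{-1/2}\to0$. The definition of $\varphi$ gives $Q_{n'}/Q_n\to3$, which contradicts (S2.4). ∎

## S3 Technical results

**(i)** (Robbins and Siegmund [14].) Let $X_n,\beta_n,\eta_n,\zeta_n$ be non-negative and adapted, with
$$
E[X_{n+1}\mid\mathcal F_n]\le(1+\beta_n)X_n+\eta_n-\zeta_n .
$$
Almost surely on $\{\sum_n(\beta_n+\eta_n)<\infty\}$, the sequence $X_n$ has a finite limit and $\sum_n\zeta_n<\infty$. In particular, a series of non-negative adapted terms converges almost surely on the event where the series of their conditional means converges.

**(ii)** (Łojasiewicz inequality; see [3, Theorem 3.1].) Let $W$ be subanalytic and $C^1$ near a critical point $x^*$. Then $|W-W(x^*)|^\theta\le C|\nabla W|$ near $x^*$, for some $\theta\in(0,1)$ and $C<\infty$. Analytic functions are subanalytic. So are functions built from semialgebraic functions and from analytic functions restricted to compact semialgebraic sets, by finitely many algebraic operations, compositions and definitions by semialgebraic cases [6].

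**(iii)** (Cosine transform; see [8, Chapter 3].) The map $a\mapsto\int_{S^2}|u\cdot v|\,a(v)\,dv$ is a bijection of the space of even $C^\infty$ functions on $S^2$. It multiplies the spherical harmonics of each even degree by a non-zero constant, and these constants decay polynomially in the degree.
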